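\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\large \bf Optimal Deformed Squeezed States Built from $N$ Coherent States\\ in Noncommutative Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
The deformed two-photon squeezed states of noncommutative space are superpositions of a few two-mode coherent states, and their variances correlate the two degrees of freedom. In this paper the squeezing and the correlation are optimized over all superpositions of $N$ coherent states, with arbitrary complex amplitudes and coefficients. The least variance of a deformed quadrature is independent of the noncommutative parameter and equals $[\ln N+O(\ln\ln N)]/4N^2$. This law appears to be new in commutative space as well. The trade-off between the variances in the two degrees of freedom is found exactly for large $N$. In optimally squeezed states the uncertainty product exceeds the Robertson bound by a factor of at least $(\pi^2/3-2)^{1/2}$, and this factor is attained. Squeezing both degrees of freedom to a fixed multiple of the limit set by a small correlated commutator $i\kappa$ takes of order $\kappa^{-1}\ln\kappa^{-1}$ coherent states. The constant is determined within a factor $2\sqrt3/\pi$.
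\end{abstract}

\clearpage

Quantum mechanics in noncommutative (NC) space \cite{CST,NP} provides models in which the effects of noncommuting coordinates can be calculated in full. When the momenta are also noncommuting and Bose-Einstein statistics is imposed, the deformed annihilation operator of one degree of freedom fails to commute with the creation operator of the other \cite{Za}. Zhang \cite{Zb} studied this correlated commutator in two-mode (``two-photon'') versions of the squeezed states of Janszky and Vinogradov \cite{JV}. He found that the variance of a deformed quadrature in one degree of freedom contains a variance of the other. His formulas concern particular superpositions of two coherent states with real amplitudes. They leave open how far superposition can reduce the variances, and how much of the correlation is unavoidable.

Other work in NC space treats the states which saturate the uncertainty relations \cite{BK}, Gaussian squeezed states \cite{LJ} and $q$-deformed cat states \cite{Dey}. In commutative space squeezed states have been approximated by coherent states placed on lines and lattices \cite{Adam,HPFA}. The number $N$ of components measures nonclassicality \cite{GSV} and the cost of classical simulation \cite{MA}. The closest result to ours is that of Mraz, Sperling, Vogel and Hage \cite{MSVH}, who introduced the least variance at given $N$ as a witness and computed it numerically for small $N$. Recently Cottier and Chabaud \cite{CC} used Hankel matrices to bound from below the number of components needed to approximate a given state. To our knowledge the dependence of the least variance on $N$ has not been determined, even in commutative space.

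In this paper we determine it, with the sharp leading constant, and we find the optimal form of the correlation. The results in NC space are Eq.~(\ref{best}) for one deformed quadrature, Eq.~(\ref{trade}) for the correlation, and Eqs.~(\ref{joint}) and (\ref{count}) for joint squeezing. They all come from one fact: a strongly squeezed superposition of $N$ coherent states can occupy only a limited volume of momentum space.

We start from the operators of Ref.~\cite{Zb}.

{\bf Deformed Boson Algebra.} Let $a_i=X_i+iY_i$ $(i=1,2)$ be ordinary annihilation operators of frequency $\omega$, and let $\theta\ge0$ be the NC parameter. Put
\[
t=\frac{\omega^2\theta}{2c^2},\qquad \xi=(1+t^2)^{-1/2},\qquad \kappa=2t\xi^2 .
\]
The deformed operators $\hat a_i=\xi(a_i+it\epsilon_{ij}a_j)=\hat X_i+i\hat Y_i$ have the quadratures
\begin{equation}\label{quad}
\hat X_i=\xi(X_i-t\epsilon_{ij}Y_j),\qquad \hat Y_i=\xi(Y_i+t\epsilon_{ij}X_j).
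\end{equation}
The correlated commutator is $[\hat a_1,\hat a_2^\dagger]=i\kappa$, and $[\hat X_1,\hat X_2]=i\kappa/2$. The Robertson relation gives, in every state,
\begin{equation}\label{rob}
\Delta\hat X_1\,\Delta\hat X_2\ge\kappa/4,\qquad (\Delta\hat X_1)^2+(\Delta\hat X_2)^2\ge\kappa/2 .
\end{equation}
The operators $b_1=\xi(a_1+ita_2)$ and $b_2=\xi(a_2+ita_1)$ arise from $a_1,a_2$ by a unitary matrix. They are therefore independent modes with the same coherent states, and
\begin{equation}\label{modes}
\hat a_1=b_1,\qquad \hat a_2=-i\kappa b_1+\zeta b_2,\qquad \zeta=\xi^2(1-t^2),\qquad \zeta^2=1-\kappa^2 .
\end{equation}

{\bf Multi-Component Squeezed States.} We treat commutative space first. For $d=1,2$ let ${\cal C}_N^d$ be the set of normalized superpositions of at most $N$ coherent states of $d$ modes. The states $|I,\pm\rangle$ and $|III,\pm\rangle$ of Ref.~\cite{Zb} lie in ${\cal C}_2^2$, and $|II,\pm\rangle$ lies in ${\cal C}_4^2$. With $x_i=\sqrt2X_i$ and $p_i=\sqrt2Y_i$, the wave functions in ${\cal C}_N^d$ are
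\begin{equation}\label{wave}
\psi(x)=e^{-|x|^2/2}f(x),\qquad f(x)=\sum_{j=1}^Nc_je^{\lambda_j\cdot x},\qquad c_j\in\mathbb C,\quad\lambda_j\in\mathbb C^d .
\end{equation}
We call $f$ an $N$-term sum. The momentum wave function $\tilde\psi(k)$, the unitary Fourier transform of $\psi$, has the same form. Displacements in phase space preserve ${\cal C}_N^d$ and all variances.

Let $v_N$ be the infimum of $2(\Delta x)^2$ over ${\cal C}_N^1$, that is, the least variance in units of the vacuum variance. We shall prove that, with an absolute constant $C$ and for $N\ge3$,
\begin{equation}\label{vN}
\ln N-\tfrac32\ln\ln N-C\;\le\;N^2v_N\;\le\;\ln N+\tfrac12\ln\ln N+C .
\end{equation}
We also need the joint behaviour of $x$ and $p$. For $w\ge0$ let $\mu_1(w)$ be the lowest eigenvalue of $-d^2/dk^2+w^2k^2$ on $(-1,1)$ with Dirichlet conditions. Thus $\mu_1(0)=\pi^2/4$, and for $w>0$ it is the least root $\mu$ of the Kummer function $M(\frac14-\frac{\mu}{4w},\frac12,w)$. We shall prove that for each $w\ge0$
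\begin{equation}\label{box}
\lim_{N\to\infty}\ \inf_{{\cal C}_N^1}\Big[R_N^2(\Delta x)^2+\frac{w^2}{R_N^2}(\Delta p)^2\Big]=\mu_1(w),\qquad R_N=\frac{\pi N}{\sqrt{2\ln N}} .
\end{equation}
The proofs use three facts, which hold for $d=1,2$. Below $\|\cdot\|$ is the $L^2$ norm and $|D|$ is the volume of a set $D$.

\medskip
(i) {\it Let $\phi=e^{-\nu|x|^2/2}f$ be normalized, where $0<\nu\le1$ and $f$ is an $N$-term sum. Let $\sigma=\|\,|x|\phi\|$, let $D$ be a ball of any diameter $L$, and put}
\begin{equation}\label{delta}
A=\frac{(2\pi)^dN}{|D|},\qquad \delta=\frac{d\,\sigma}{L}+\frac{\sigma^2e^{L^2}}{L^2}.
\end{equation}
{\it Then there is a function $m(k)$ with}
\begin{equation}\label{band}
0\le m\le1,\qquad\int m\,dk\le A,\qquad\int|\tilde\phi|^2(1-m)\,dk\le\delta .
\end{equation}

The proof uses the fact that all translates of $f$ lie in one space of dimension at most $N$. The same finite-rank property underlies Ref.~\cite{CC}, and the counting of dimensions follows the arguments of Landau \cite{Landau} and of Li and Yau \cite{LY}. Let ${\cal V}\subset L^2(D)$ be spanned by the exponentials in $f$. Take an orthonormal basis $u_j$ of ${\cal V}$, extend it by zero outside $D$, and define
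\[
m(k)=\frac{(2\pi)^d}{|D|}\sum_j|\tilde u_j(k)|^2 .
\]
Bessel's inequality for $e^{ik\cdot x}$ in $L^2(D)$ gives $m\le1$, and Plancherel's theorem gives $\int m\le A$.

Let $J(x')$ be the squared distance in $L^2(D)$ from $\phi(x-x')$ to ${\cal V}$. Again by Plancherel's theorem,
\[
\int J(x')\,dx'=|D|-\sum_j\int|\langle u_j,\phi(\cdot-x')\rangle|^2dx'=|D|\int|\tilde\phi|^2(1-m)\,dk .
\]
We bound $J(x')$ by the squared distance to $f(x-x')\in{\cal V}$ when $x'\in D$, and by the squared distance to $0$ otherwise. With $\gamma(x)=|D\cap(D+x)|/|D|$ this gives
\[
\int|\tilde\phi|^2(1-m)\,dk\le\int|\phi(x)|^2\Big[\big(e^{\nu|x|^2/2}-1\big)^2\gamma(x)+1-\gamma(x)\Big]dx .
\]
Now $1-\gamma(x)\le d|x|/L$, and $\gamma(x)=0$ for $|x|\ge L$. Since $(e^{r^2/2}-1)/r$ increases with $r$, the first term in the bracket is at most $|x|^2e^{L^2}/L^2$. Together with $\int|x||\phi|^2\le\sigma$ this proves (\ref{band}).

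\medskip
(ii) {\it In the situation of} (i) {\it suppose that $\eta=\delta^{1/3}\le1/2$. Then there is a Lipschitz function $g(k)$ which vanishes outside a compact set of volume at most $(1+\eta)A$ and satisfies}
\begin{equation}\label{cut}
\|g\|\ge1-\sqrt2\,\eta,\qquad|g|\le|\tilde\phi|,\qquad|(i\nabla+{\cal A})g|\le|(i\nabla+{\cal A})\tilde\phi|
\end{equation}
{\it almost everywhere, for every real vector field ${\cal A}(k)$.}

To see this, put $\tau^2=\eta^2/A$. On the compact set $K=\{|\tilde\phi|\ge\tau\}$ let $g=(1-\tau/|\tilde\phi|)\tilde\phi$, and let $g=0$ elsewhere. Eq.~(\ref{band}) gives $\tau^2(|K|-A)\le\delta$, so $|K|\le(1+\eta)A$. We have $|\tilde\phi-g|=\min(|\tilde\phi|,\tau)$. Splitting the integral with the weights $1-m$ and $m$ gives
\[
\|\tilde\phi-g\|^2\le\delta+\tau^2A\le2\eta^2 .
\]
Finally, where $\tilde\phi=|\tilde\phi|e^{i\vartheta}\ne0$,
\[
|(i\nabla+{\cal A})\tilde\phi|^2=\big|\nabla|\tilde\phi|\big|^2+|\tilde\phi|^2|{\cal A}-\nabla\vartheta|^2 .
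\]
Passing to $g$ keeps the phase and lowers the modulus by a constant, or to zero. Neither term increases.

\medskip
(iii) {\it Let $\Lambda_0\subset\mathbb R^d$ be a lattice with minimal distance $1$ and cell volume $V_0$. Let $h$ be smooth, normalized and compactly supported in the open unit ball $B$. Fix $\varepsilon>0$, put $L^2=(2+\varepsilon)\ln R$, and let $\Lambda^*$ be the reciprocal lattice of $\Lambda=L\Lambda_0$. As $R\to\infty$, the state}
\begin{equation}\label{lattice}
\psi_R(x)\propto e^{-|x|^2/2}\sum_{k\in\Lambda^*}h(k/R)\,e^{ik\cdot x}
\end{equation}
{\it has at most $(1+o(1))|B|V_0(RL/2\pi)^d$ components. Its first and second moments of $(Rx,p/R)$ tend to those of $(x,p)$ in the state with momentum wave function $h$.}

The number of components is at most the number of points of $\Lambda^*$ in a ball of radius $R$, which gives the first claim. Let $\tilde H=h$ and $H_R(x)=R^{d/2}H(Rx)$. By Poisson summation $\psi_R$ is proportional to
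\[
\sum_{\ell\in\Lambda}e^{-|x|^2/2}H_R(x-\ell).
\]
It suffices to show that this sum differs from $H_R$ by $o(1)$ in the norm
\[
\|u\|_R=\|u\|+R\|\,|x|u\|+R^{-1}\|\nabla u\| .
\]
The term $\ell=0$ differs from $H_R$ by $o(1)$, by rescaling and dominated convergence. For $\ell\ne0$ choose $\varepsilon'>0$ with $(1-2\varepsilon')(2+\varepsilon)>2$. On the ball $|x-\ell|\le\varepsilon'|\ell|$ we have $(1+|x|)e^{-|x|^2/2}=O(e^{-(1-2\varepsilon')|\ell|^2/2})$. Outside this ball $H_R(x-\ell)$ and $R^{-1}\nabla H_R(x-\ell)$ have $L^2$ norm $O((R|\ell|)^{-4})$, because $H$ is a Schwartz function. The term $\ell$ thus has norm
\[
O\big(Re^{-(1-2\varepsilon')|\ell|^2/2}+R^{-3}|\ell|^{-4}\big).
\]
The sum of these bounds over $\ell\ne0$ tends to zero by the choice of $\varepsilon'$. This proves (iii).

\medskip
We now prove the lower bounds in (\ref{vN}) and (\ref{box}). Displace $\psi\in{\cal C}_N^1$ so that $\langle x\rangle=\langle p\rangle=0$. We may assume $\sigma^2=(\Delta x)^2=O(\ln N/N^2)$, since otherwise both bounds are immediate. Apply (i) and (ii) with
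\[
L^2=2\ln N-3\ln\ln N .
\]
Then $\delta=O((\ln N)^{-3})$ and $\eta=O(1/\ln N)$. The symmetric decreasing rearrangement of $|g|$ vanishes outside $[-r,r]$, where $r=(1+\eta)\pi N/L$. Rearrangement preserves $\|g\|$ and increases neither $\|g'\|$ nor $\|kg\|$ \cite{LL}. Hence, for every $\Omega\ge0$,
\begin{equation}\label{lower}
(\Delta x)^2+\Omega^2(\Delta p)^2\ge\|g'\|^2+\Omega^2\|kg\|^2\ge(1-\sqrt2\,\eta)^2\,\frac{\mu_1(\Omega r^2)}{r^2}.
\end{equation}
For $\Omega=0$ this reads $2(\Delta x)^2\ge[1-O(1/\ln N)]L^2/2N^2$, which is the lower bound in (\ref{vN}). For $\Omega=w/R_N^2$ it gives the lower bound in (\ref{box}), because $r/R_N\to1$ and $\mu_1$ is continuous.

For the upper bound in (\ref{box}) use (iii) with $\Lambda_0=\mathbb Z$ and $R=(1-\varepsilon)R_N$. The number of components is at most $(1+o(1))(1-\varepsilon)(1+\varepsilon/2)^{1/2}N$, which is less than $N$ for large $N$. The upper limit in (\ref{box}) is therefore at most
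\[
(1-\varepsilon)^{-2}\|h'\|^2+w^2(1-\varepsilon)^2\|kh\|^2 .
\]
Letting $\varepsilon\to0$ and taking the infimum over $h$ gives $\mu_1(w)$.

The upper bound in (\ref{vN}) needs a finer estimate. We use the sine weights known from optimal phase estimation \cite{SP,BW},
\begin{equation}\label{sine}
f(x)=\sum_{n=1}^N\sin\frac{\pi n}{N+1}\;e^{2\pi inx/L},\qquad L^2=2\ln N+\ln\ln N .
\end{equation}
Normalize the periodic function $\rho\propto|f|^2$ on $I=[-L/2,L/2]$, and put $T(x)=(L/\pi)^2\sin^2(\pi x/L)$. The weights form an eigenvector of the nearest-neighbour matrix, so $\int_I\rho\cos(2\pi x/L)=\cos[\pi/(N+1)]$. It follows that $\int_I\rho\,T\le L^2/4N^2$. Folding the real line onto $I$ gives
\[
\langle x^2\rangle\le\frac{\int_I\rho\,[x^2e^{-x^2}+G(x)]\,dx}{\int_I\rho\,e^{-x^2}dx},\qquad G(x)=\sum_{n\ne0}(x+nL)^2e^{-(x+nL)^2}.
\]
For $|y|\le\pi/2$ we have $\sin y/y\ge\max(2/\pi,e^{-y^2/2})$. On $I$ this gives $x^2\le\pi^2T/4$ and, for $L\ge\pi$, also $x^2e^{-x^2}\le T$. The function $G$ is even, with
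\[
G(0)=O(L^2e^{-L^2})=O(N^{-2}),\qquad \sup_I|G''|=O(L^4e^{-L^2/4})=O(N^{-1/3}).
\]
Thus $G\le O(N^{-2})+O(N^{-1/3})T$ on $I$. The denominator is at least $1-\int_I\rho\,x^2=1-O(L^2/N^2)$. Altogether $2\langle x^2\rangle\le L^2/2N^2+O(N^{-2})$, which completes the proof of (\ref{vN}).

{\bf Deformed Multi-Component Squeezed States in NC Space.} Write the modes of (\ref{modes}) as $b_1=(x+ip)/\sqrt2$ and $b_2=(y+ip_y)/\sqrt2$. Then
\[
\sqrt2\,\hat X_1=x,\qquad\sqrt2\,\hat X_2=\kappa p+\zeta y .
\]
A state in ${\cal C}_N^2$ has the form (\ref{wave}) in the variables $(x,y)$. For fixed $y$, each nonzero slice $\psi(\cdot,y)$ is a multiple of a state in ${\cal C}_N^1$. Let $n(y)$ be the probability density of $y$, and let a subscript $y$ refer to the normalized slice. Since $y$ commutes with $x$ and $p$, the law of total variance gives
\begin{equation}\label{slice}
2(\Delta\hat X_1)^2\ge\int n(y)(\Delta x)_y^2\,dy,\qquad2(\Delta\hat X_2)^2\ge\kappa^2\int n(y)(\Delta p)_y^2\,dy .
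\end{equation}
Conversely, take any state of ${\cal C}_N^1$ in the mode $b_1$ and the vacuum in $b_2$. This state lies in ${\cal C}_N^2$, and
\begin{equation}\label{product}
2(\Delta\hat X_1)^2=(\Delta x)^2,\qquad2(\Delta\hat X_2)^2=\kappa^2(\Delta p)^2+\zeta^2/2 .
\end{equation}
Eqs.~(\ref{slice}), (\ref{product}) and (\ref{vN}) give the first result. {\it For every $\theta$,}
\begin{equation}\label{best}
\inf_{{\cal C}_N^2}(\Delta\hat X_1)^2=\frac{v_N}{4}=\frac{\ln N+O(\ln\ln N)}{4N^2},
\end{equation}
{\it where the first equality is exact for every $N$.} The same holds for $\hat Y_1$, $\hat X_2$ and $\hat Y_2$, by the symmetries $a_i\to ia_i$ and $(a_1,a_2)\to(a_2,-a_1)$.

For comparison, the state $|I,+\rangle$ of Ref.~\cite{Zb} reaches at best $(\Delta\hat Y_1)^2\simeq\xi^2(0.111+t^2/4)$, which grows with $\theta$. Eq.~(\ref{best}) shows that this loss can be avoided. With two components it suffices to take $\alpha_2=-it\alpha_1$ in $|III,+\rangle\propto|\alpha_1,\alpha_2\rangle+|-\alpha_1,-\alpha_2\rangle$. The mode $b_2$ is then empty, and the value $0.111$ is reached for every $\theta$.

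The correlation between the two degrees of freedom cannot be avoided. For $\theta>0$ define the scaled variances
\[
U=2R_N^2(\Delta\hat X_1)^2,\qquad W=\frac{2(\Delta\hat X_2)^2}{\kappa^2R_N^2}.
\]
By (\ref{slice}) and (\ref{product}), the infimum of $U+w^2W$ is at least the one-mode infimum in (\ref{box}), and exceeds it by at most $w^2/(2\kappa^2R_N^2)$. This gives the second result. {\it If $\theta>0$ is fixed, or more generally if $\kappa R_N\to\infty$, then for every $w\ge0$}
\begin{equation}\label{trade}
\lim_{N\to\infty}\ \inf_{{\cal C}_N^2}\,(U+w^2W)=\mu_1(w).
\end{equation}

Let $h_w$ be the normalized ground state belonging to $\mu_1(w)$. Every point of the curve
\[
(U,W)=\big(\|h_w'\|^2,\ \|kh_w\|^2\big),\qquad w\ge0,
\]
is a limit of states in ${\cal C}_N^2$. Indeed, use (\ref{lattice}) in the mode $b_1$, and let $\varepsilon\to0$ and $h\to h_w$ sufficiently slowly. On this curve $U+w^2W=\mu_1(w)$. By (\ref{trade}) it is therefore the exact lower boundary of the limiting region of the two variances.

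The Robertson relation (\ref{rob}) only says that $UW\ge1/4$. The curve approaches this hyperbola as $w\to\infty$, since $\mu_1(w)/w\to1$. At the other end $h_0=\cos(\pi k/2)$, and first-order perturbation theory gives
\[
\mu_1(w)=\frac{\pi^2}{4}+\Big(\frac13-\frac{2}{\pi^2}\Big)w^2+O(w^4).
\]
Consider any sequence of states which attains (\ref{best}) to leading order, so that $U\to\pi^2/4$. Eq.~(\ref{trade}) with $w\to0$ gives $\liminf W\ge\frac13-\frac2{\pi^2}$. In terms of the original variances,
\begin{equation}\label{pi}
\Delta\hat X_1\,\Delta\hat X_2\ge(1-o(1))\,\frac{\kappa}{4}\sqrt{\frac{\pi^2}{3}-2}\,.
\end{equation}
The constant is attained at the end point of the curve. Optimal squeezing in the first degree of freedom thus forces a variance of at least $(1-o(1))(\pi^2/3-2)\kappa^2N^2/(4\ln N)$ in the second.

{\bf Joint Squeezing in NC Space.} We finally squeeze both degrees of freedom at once. Define
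\[
S_N=\inf_{{\cal C}_N^2}\big[(\Delta\hat X_1)^2+(\Delta\hat X_2)^2\big].
\]
By (\ref{rob}), $S_N\ge\kappa/2$, and we ask how many components are needed to come near this limit. Return to the modes $a_i$ and put $p^\perp=(-p_2,p_1)$. Eq.~(\ref{quad}) gives
\[
(\Delta\hat X_1)^2+(\Delta\hat X_2)^2=\tfrac12\xi^2E,\qquad E=(\Delta\Pi_1)^2+(\Delta\Pi_2)^2,\qquad\Pi=x+tp^\perp .
\]
In momentum space $\Pi=i\nabla+tk^\perp$. This is the kinetic momentum in a uniform magnetic field $2t$.

Let $\mu_2(s)$ be the lowest Dirichlet eigenvalue of $(i\nabla+sk^\perp)^2$ on the unit disc. It is continuous in $s$. We use the following theorem of Erd\H{o}s \cite{Erdos}, see also \cite{GJM}: on a bounded connected plane domain with smooth boundary and area $\pi r^2$, the lowest Dirichlet eigenvalue of $(i\nabla+tk^\perp)^2$ is at least its value $\mu_2(tr^2)/r^2$ on the disc.

The ground state of the disc is radial \cite{Erdos}. Hence $\mu_2(0)=j_0^2$, where $j_0$ is the first zero of the Bessel function $J_0$, and for $s>0$ the number $\mu_2(s)$ is the least root $\mu$ of $M(\frac12-\frac{\mu}{4s},1,s)$. The ratio $\mu_2(s)/2s$ is the eigenvalue at unit field on a disc whose area grows with $s$. It therefore decreases strictly from $\infty$ to the lowest Landau level $1$.

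The third result is the following. {\it Let $N\to\infty$ and $\theta\to0$ with $\kappa N/\ln N\to z\in[0,\infty)$. Then}
\begin{equation}\label{joint}
\frac{\mu_2(\beta_1z)}{4\beta_1}\le\liminf\frac{NS_N}{\ln N}\le\limsup\frac{NS_N}{\ln N}\le\frac{\mu_2(\beta_2z)}{4\beta_2},\qquad\beta_1=8,\quad\beta_2=\frac{4\pi}{\sqrt3}.
\end{equation}
In this limit $\xi\to1$ and $tN/\ln N\to z/2$.

For the upper bound use (iii) with the hexagonal lattice, $V_0=\sqrt3/2$, and with $R^2=2(1-\varepsilon)\beta_2N/\ln N$. The number of components is at most
\[
(1+o(1))\frac{\sqrt3\,R^2L^2}{8\pi}=(1+o(1))(1-\varepsilon)(1+\varepsilon/2)N,
\]
which is less than $N$ for large $N$. We have $R\Pi=Rx+tR^2(p^\perp/R)$ and $tR^2\to(1-\varepsilon)\beta_2z$. Hence
\[
\limsup R^2E\le\|(i\nabla+(1-\varepsilon)\beta_2z\,k^\perp)h\|^2 .
\]
Taking the infimum over $h$ and letting $\varepsilon\to0$ gives the upper bound.

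For the lower bound take $\psi\in{\cal C}_N^2$ with $E=O(\ln N/N)$, displaced so that $\langle\Pi\rangle=0$. Fact (i) cannot yet be used, because a small spread of $\Pi$ does not imply a small spread of $x$. We first localize the momentum with the filters
\[
\chi_q(k)=(\pi N)^{-1/2}e^{-|k-q|^2/2N},\qquad q\in\mathbb R^2 .
\]
They satisfy
\[
\int\chi_q^2\,dq=1,\quad\int\chi_q\nabla\chi_q\,dq=0,\quad\int|\nabla\chi_q|^2dq=\frac1N,\quad\int|k-q|^2\chi_q^2\,dq=N .
\]
As in the IMS localization formula \cite{CFKS}, it follows that
\[
\int\Big[\|\Pi\chi_q\tilde\psi\|^2+N^{-2}\|\,|k-q|\chi_q\tilde\psi\|^2\Big]dq=E+\frac2N,\qquad\int\|\chi_q\tilde\psi\|^2dq=1 .
\]
So there is a $q$ for which the first integrand is at most $E+2/N$ times the second. Define the normalized function $\phi$ by
\[
\tilde\phi(k)\propto e^{-itq^\perp\cdot k}\,(\chi_q\tilde\psi)(k+q).
\]
This magnetic translation commutes with $\Pi$, and so
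\begin{equation}\label{filter}
\|\Pi\phi\|^2+N^{-2}\|\,|p|\phi\|^2\le E+2/N .
\end{equation}
The function $\tilde\phi$ is $e^{-(1+1/N)|k|^2/2}$ times an $N$-term sum. Therefore $\phi$ has the form required in (i), with $\nu=N/(N+1)$. Since $x=\Pi-tp^\perp$, Eq.~(\ref{filter}) gives
\[
\sigma^2\le(1+tN)^2(E+2/N)=O\big((\ln N)^3/N\big).
\]
Now choose $L^2=\ln N-3\ln\ln N$. Then $\delta\to0$ in (\ref{delta}), and $A=16\pi N/L^2$. By (ii), $g$ is supported in a compact set of area at most $\pi r^2$, where
\[
r^2=16(1+\eta)N/L^2=(1+o(1))\,2\beta_1N/\ln N .
\]
This set lies in smooth bounded connected domains whose areas exceed $\pi r^2$ by arbitrarily little. The theorem of Erd\H{o}s, with (\ref{cut}) and (\ref{filter}), yields
\[
E+\frac2N\ge\|\Pi\phi\|^2\ge\|\Pi g\|^2\ge(1-\sqrt2\,\eta)^2\,\frac{\mu_2(tr^2)}{r^2}.
\]
Since $tr^2\to\beta_1z$ and $2/N=o(\ln N/N)$, this proves (\ref{joint}).

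For $z=0$, which includes commutative space, the two bounds in (\ref{joint}) are approximately $0.181$ and $0.199$. For $z>0$ they show that $S_N/(\kappa/2)$ lies asymptotically between the values of $\mu_2(s)/2s$ at $s=\beta_1z$ and at $s=\beta_2z$.

Given $\Gamma>1$, let $N_\Gamma$ be the least $N$ with $S_N\le\Gamma\kappa/2$, and define $s_\Gamma$ by $\mu_2(s_\Gamma)=2\Gamma s_\Gamma$. Apply (\ref{joint}) to $N=\lfloor z\kappa^{-1}\ln\kappa^{-1}\rfloor$, first with $z<s_\Gamma/\beta_1$ and then with $z>s_\Gamma/\beta_2$. Since $S_N$ does not increase with $N$, we obtain as $\theta\to0$
\begin{equation}\label{count}
\frac{s_\Gamma}{8}\le\liminf\frac{\kappa N_\Gamma}{\ln\kappa^{-1}}\le\limsup\frac{\kappa N_\Gamma}{\ln\kappa^{-1}}\le\frac{\sqrt3\,s_\Gamma}{4\pi}.
\end{equation}
For example, $(1-|k|^2)e^{-|k|^2/2}$ is the ground state at $s=1$, with $\mu_2(1)=6$. Thus $s_3=1$, and for $\Gamma=3$ the two constants are $0.125$ and approximately $0.138$.

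To see the size of these numbers, take the bound $\theta/(\hbar c)^2\le(10^4\,{\rm GeV})^{-2}$ of Ref.~\cite{CST}, as in Ref.~\cite{Zb}. For $\hbar\omega=1$\,eV it gives $\kappa\le10^{-26}$. At the upper end of this range the leading terms of (\ref{count}) give $N_3\approx8\times10^{26}$. Up to the logarithm, the required number falls as $\omega^{-2}$ while $\kappa$ remains small.

Variances are concave functions of the state. The lower bounds in (\ref{best}), (\ref{trade}) and (\ref{joint}) therefore hold also for mixtures of $N$-component states, and they are witnesses in the sense of Ref.~\cite{MSVH}. In particular, a measured variance of $v\ll1$ vacuum units certifies at least $(1-o(1))[\ln(1/v)/2v]^{1/2}$ components, and this number is asymptotically sufficient.

The leading constants in (\ref{best}), (\ref{trade}) and (\ref{pi}) are sharp. Two points are not settled here. The coefficient of $\ln\ln N$ in (\ref{vN}) is only confined between $-3/2$ and $1/2$. The two sides of (\ref{count}) differ by the factor $2\sqrt3/\pi\approx1.103$, the inverse density of the hexagonal packing of discs, and we do not know whether the hexagonal superposition is optimal.

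\begin{thebibliography}{99}

\bibitem{CST}
M. Chaichian, M. M. Sheikh-Jabbari, A. Tureanu, Phys. Rev. Lett. {\bf 86}, 2716 (2001).

\bibitem{NP}
V. P. Nair, A. P. Polychronakos, Phys. Lett. {\bf B505}, 267 (2001).

\bibitem{Za}
J.-z. Zhang, Phys. Lett. {\bf B584}, 204 (2004).

\bibitem{Zb}
J.-z. Zhang, Deformed two-photon squeezed states in noncommutative space, Phys. Lett. {\bf B597}, 362 (2004).

\bibitem{JV}
J. Janszky, A. V. Vinogradov, Phys. Rev. Lett. {\bf 64}, 2771 (1990).

\bibitem{BK}
K. Bolonek, P. Kosi\'nski, On uncertainty relations in noncommutative quantum mechanics, hep-th/0208162.

\bibitem{LJ}
B.-S. Lin, S.-C. Jing, Deformed squeezed states in noncommutative phase space, arXiv:0902.3774.

\bibitem{Dey}
S. Dey, $q$-deformed noncommutative cat states and their nonclassical properties, arXiv:1501.03847.

\bibitem{Adam}
P. Adam, E. Molnar, G. Mogyorosi, A. Varga, M. Mechler, J. Janszky, Construction of quantum states by special superpositions of coherent states, arXiv:1411.6781.

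\bibitem{HPFA}
J. Hastrup, K. Park, R. Filip, U. L. Andersen, Unconditional preparation of squeezed vacuum from Rabi interactions, arXiv:2010.12411.

\bibitem{GSV}
C. Gehrke, J. Sperling, W. Vogel, Phys. Rev. {\bf A86}, 052118 (2012).

\bibitem{MA}
J. Marshall, N. Anand, Simulation of quantum optics by coherent state decomposition, arXiv:2305.17099.

\bibitem{MSVH}
M. Mraz, J. Sperling, W. Vogel, B. Hage, Witnessing the degree of nonclassicality of light, Phys. Rev. {\bf A90}, 033812 (2014).

\bibitem{CC}
F. Cottier, U. Chabaud, Lower bounds on coherent state rank, arXiv:2604.00766.

\bibitem{Landau}
H. J. Landau, Acta Math. {\bf 117}, 37 (1967).

\bibitem{LY}
P. Li, S.-T. Yau, Commun. Math. Phys. {\bf 88}, 309 (1983).

\bibitem{LL}
E. H. Lieb, M. Loss, {\it Analysis}, 2nd ed. (American Mathematical Society, 2001), Chapters 3 and 7.

\bibitem{SP}
G. S. Summy, D. T. Pegg, Opt. Commun. {\bf 77}, 75 (1990).

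\bibitem{BW}
D. W. Berry, H. M. Wiseman, Phys. Rev. Lett. {\bf 85}, 5098 (2000).

\bibitem{Erdos}
L. Erd\H{o}s, Rayleigh-type isoperimetric inequality with a homogeneous magnetic field, Calc. Var. Partial Differential Equations {\bf 4}, 283 (1996).

\bibitem{GJM}
R. Ghanta, L. Junge, L. Morin, J. Spectr. Theory {\bf 14}, 185 (2024).

\bibitem{CFKS}
H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, {\it Schr\"odinger Operators} (Springer, 1987), Chapter 3.

\end{thebibliography}
\end{document}
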